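\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=25truemm]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Group of Homotopy Spheres with a Free Circle Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\ge4$, the homotopy $(2n+1)$-spheres admitting a smooth free circle action form a subgroup of $\Theta_{2n+1}$. We identify this subgroup exactly in terms of the stable cohomotopy of $\CP^n$. The corresponding statement is false in dimension $7$. As a consequence, a homotopy sphere of odd order and of dimension $2n+1\ge9$ admits a free circle action if and only if its class in $\coker J$ lies in the image of a twisted circle transfer.
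\end{abstract}

\maketitle

\section{Introduction}
A smooth free circle action on a homotopy sphere $\Sigma^{2n+1}$ exhibits $\Sigma$ as the Hopf bundle of a smooth manifold homotopy equivalent to $\CP^n$. The problem of deciding which $\Sigma$ arise in this way goes back to Hsiang \cite{Hsiang} and Montgomery--Yang \cite{MY}. Write
\[
\cF_{2n+1}\subset\Theta_{2n+1}
\]
for the set of homotopy spheres that admit such an action. Montgomery and Yang showed that $\cF_7$ consists of the classes $0,\pm4,\pm6,\pm8,\pm10,14$ in $\Theta_7\cong\bZ/28$. Brumfiel \cite{Br69,Br71} expressed the problem in terms of surgery and studied the next few dimensions. Lee \cite{Lee} and Schultz \cite{Schultz} found further spheres without free actions.

Recent work approaches the problem through stable homotopy theory. Bauer--Quigley \cite{BQ} and Basu--Biswas \cite{BB} use computations with $\mathrm{tmf}$ and with higher real $K$-theories to construct infinite families of spheres in $\cF_{2n+1}$ that bound no parallelizable manifold. Such computations see the quotient $\Theta_{2n+1}/bP_{2n+2}\cong\coker J_{2n+1}$. The set $\cF_{2n+1}$ itself is harder to control, for two reasons. Free actions have no fixed points at which to form a connected sum. Moreover, the surgery obstructions involved are polynomials of degree about $n/2$ in the normal invariant. The example of $\cF_7$, which is not a subgroup, shows that this nonlinearity matters.

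We show that dimension $7$ is the only exception, and we describe $\cF_{2n+1}$ in all higher dimensions.

\subsection{Main results}
Let $P_n\coloneqq[\CP^n,SG]$. This is a finite abelian group, and its underlying set is the reduced stable cohomotopy group $\widetilde\pi^0(\CP^n)$. Composition with the Hopf map $\gamma\colon S^{2n+1}\to\CP^n$ defines a homomorphism
\[
t\colon P_n\to\pi_{2n+1}SG\cong\pi^s_{2n+1}.
\]
Under Spanier--Whitehead duality, $t$ is the circle transfer twisted by $-(n+1)$ times the Hopf line bundle. Brumfiel's boundary map (Definition \ref{def:d}) restricts to a homomorphism $d\colon P_n\to\Theta_{2n+1}$ that agrees with $\pm t$ in $\coker J$. For odd $n$, the Kervaire invariant is a homomorphism $\kappa\colon P_n\to\bZ/2$.

\begin{thm}\label{thm:main}
For every $n\ge4$, the set $\cF_{2n+1}$ is a subgroup of $\Theta_{2n+1}$. It is given as follows.
\begin{enumerate}
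\item If $n$ is even, then $\cF_{2n+1}=d(P_n)$.
\item If $n=2k-1$, then
\[
\cF_{2n+1}=\bigl\{\,d(\zeta)+2^{v(k)}m\,\Sigma_M \ :\ \zeta\in P_n,\ m\in\bZ,\ m\equiv\kappa(\zeta)\bmod 2\,\bigr\},
\]
where $\Sigma_M$ is the Milnor sphere and $v(k)$ is the $2$-adic valuation of $k$.
\end{enumerate}
\end{thm}

In particular, in dimensions at least $9$, the connected sum of two homotopy spheres with free circle actions again has a free circle action.

\begin{thm}\label{thm:transfer}
Let $n\ge4$.
\begin{enumerate}
\item An element of $\coker J_{2n+1}$ is represented by a sphere with a free circle action if and only if it lies in the image of $t$.
\item A sphere of odd order in $\Theta_{2n+1}$ admits a free circle action if and only if its class in $\coker J_{2n+1}$ lies in the image of $t$.
\item If $n$ is even and $\Sigma^{2n+1}$ admits a free circle action, then it admits one whose orbit space is tangentially homotopy equivalent to $\CP^n$.
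\end{enumerate}
\end{thm}

These theorems remove the nonlinear part of the problem and leave the finite group $P_n$ with its homomorphisms $d$ and $\kappa$. We do not compute $P_n$ or the image of $t$, which are questions about the stable homotopy groups of spheres. We also do not decide when $\kappa$ vanishes; for $n=2^j-1$ this is a twisted form of the Kervaire invariant problem.

The closest earlier work is that of Brumfiel \cite{Br71}. The map $d$, its reduction to $\coker J$ and its deviation from additivity are due to him, and we reprove what we need in Section \ref{sec:setup}. The congruence in Proposition \ref{prop:two} refines the theorem of Kitada--Nagura \cite{KN} on the first Pontryagin class of a homotopy $\CP^{2k}$. The new ingredient is the determination of all values of the signature obstruction modulo the order of $bP_{4k}$ (Proposition \ref{prop:values}).

\subsection{Outline of the argument}
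There are four steps.
\begin{enumerate}
\item \textbf{The top cell.} The total space of the Hopf bundle is read off from the attaching map of the top cell of $\CP^{n+1}$. The resulting map $d$ is additive when one of the summands is torsion.
\item \textbf{Splitting normal invariants.} By the Adams conjecture, every normal invariant of $\CP^n$ is the sum of a torsion class and a class that extends over $\CP^{n+1}$. On classes of the second kind, $d$ is a surgery obstruction and the Kervaire invariant is a Pontryagin class modulo $2$.
\item \textbf{The prime $2$.} In the coordinate $4\sinh^2x$, the signature obstruction on $\CP^{2k}$ becomes a binomial series in $k$ whose first term dominates.
\item \textbf{Odd primes.} The signature obstruction is affine in any cell above the middle dimension. A Pad\'e approximation argument provides such a cell with a unit coefficient, except when $k=2$ and $p=7$.
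\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:setup} treats the boundary map, and Section \ref{sec:split} decomposes the normal invariants. Sections \ref{sec:two} and \ref{sec:odd} compute the signature obstruction at $2$ and at odd primes. Theorems \ref{thm:main} and \ref{thm:transfer} are proved in Section \ref{sec:proof}. Appendix \ref{app} contains the required lemma on Bernoulli numbers.

\subsection{Conventions}
\begin{enumerate}
\item Manifolds and actions are smooth unless they are called PL.
\item $H$ is the line bundle $\mathcal O(1)$ on $\CP^n$, and $x=c_1(H)$.
\item $G/O$ and $G/PL$ carry the Whitney sum structures, written additively. We put $\cN_n\coloneqq[\CP^n,G/O]$, a finitely generated abelian group.
\item $L_{2n}$ is the simply connected surgery obstruction group. It is $\bZ$ for even $n$ and $\bZ/2$ for odd $n$.
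\item $[z^j]f$ is the coefficient of $z^j$ in a power series $f$.
\item $B_{2j}$ is the Bernoulli number, with $B_2=1/6$ and $B_4=-1/30$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
Everything in this section is standard. General references are \cite{MM} and \cite{Wall}.

\subsection{Surgery obstructions}
Let $s_n\colon[\CP^n,G/PL]\to L_{2n}$ be the surgery obstruction, and use the same name for its restriction to $\cN_n$. For $n\ge3$, a class $u\in\cN_n$ is the normal invariant of a homotopy equivalence $X\to\CP^n$ if and only if $s_n(u)=0$.

A normal invariant $u$, represented by a normal map $f\colon Y\to\CP^n$, has a class $\ell(u)\in H^{4*}(\CP^n;\bQ)$ characterized by $L(Y)=f^*\bigl(L(\CP^n)\,\ell(u)\bigr)$. We have $\ell(u+u')=\ell(u)\ell(u')$, and $\ell(u)=1$ if and only if $u$ is torsion. The signature theorem gives
\begin{equation}\label{eq:sign}
8s_{2k}(u)=[x^{2k}]\Bigl(\frac{x}{\tanh x}\Bigr)^{2k+1}\ell(u)-1 .
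\end{equation}

For odd $n$, we use Sullivan's formula \cite{BMM,MM}. There are primitive classes $K_{4i-2}\in H^{4i-2}(G/PL;\bF_2)$ such that
\begin{equation}\label{eq:kervaire}
s_n(u)=\Bigl\langle V^2\sum_i u^*K_{4i-2},[\CP^n]\Bigr\rangle,
\end{equation}
where $V$ is the total Wu class. Hence $s_n$ is a homomorphism for odd $n$.

\subsection{Homotopy spheres}
By \cite{KM} and smoothing theory, $\Theta_m\cong\pi_m(PL/O)$ for $m\ge5$. The groups $\pi_m(G/PL)$ vanish for odd $m$, and the surgery obstruction identifies them with $L_m$ for even $m\ge6$. The boundary map $\pi_{2n+2}(G/PL)\to\Theta_{2n+1}$ sends the element of obstruction $1$ to a generator $g$ of $bP_{2n+2}$. Thus $g=\pm\Sigma_M$ for odd $n$, and $g$ is the Kervaire sphere for even $n$. The quotient $\Theta_{2n+1}/bP_{2n+2}$ is $\pi_{2n+1}(G/O)\cong\coker J_{2n+1}$.

The image of the surgery obstruction $\pi_{4j}(G/O)\to\bZ$ is $b_j\bZ$. Here $b_1=2$, and for $j\ge2$
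\begin{equation}\label{eq:bP}
b_j=|bP_{4j}|=\varepsilon_j\,2^{2j-2}(2^{2j-1}-1)\cdot\operatorname{numerator}\bigl(|B_{2j}|/4j\bigr),\qquad\varepsilon_j\in\{1,2\}.
\end{equation}

\subsection{The Adams conjecture}
Fix a prime $p$. Let $q=3$ if $p=2$, and let $q>1$ generate $(\bZ/p^2)^\times$ otherwise. For a complex line bundle $E$ over a finite complex $X$, the fibrewise $q$-th power map $E\to E^{\otimes q}$ determines a class
\[
u(E)\in[X,G/O]_{(p)},
\]
naturally in $E$. Its underlying virtual bundle is, up to sign, the difference of $E$ and $E^{\otimes q}$. If $c=c_1(E)$, then
\begin{equation}\label{eq:ell}
\ell(u(E))=\frac{\tanh qc}{q\tanh c}.
\end{equation}
When $X$ is a manifold, the transverse preimage of a section of $E^{\otimes q}$ is the source of a normal map of degree $q$. For $p=2$, formula \eqref{eq:kervaire} computes the Arf invariant of this normal map. See \cite{BM,HM} for normal invariants of degree prime to $p$.

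The theorems of Adams \cite{Adams} and Quillen \cite{Quillen} say that the image of $[X,G/O]_{(p)}$ in $\widetilde{KO}(X)_{(p)}$ is $(\psi^q-1)\widetilde{KO}(X)_{(p)}$ for $X=\CP^n$. The group $\widetilde{KO}(\CP^n)$ is generated by the reduced real bundles underlying the $H^{\otimes m}$, $m\ge1$ \cite{Fujii}. Finally, $P_n\to\cN_n$ is injective, and its image is the torsion subgroup \cite{Br71}; see also \cite[Section 2]{HKX}. We identify $P_n$ with this subgroup and put $\kappa\coloneqq s_n|_{P_n}$ for odd $n$.

\section{The Boundary Map: Setup}\label{sec:setup}
In this section $n\ge3$. Let $W$ be the complement of an open disc in $\CP^{n+1}$, that is, the disc bundle of $H$ over $\CP^n$. Both $W$ and $\partial W=S^{2n+1}$ are simply connected. By the $\pi$--$\pi$ theorem, each $u\in\cN_n=[W,G/O]$ is the normal invariant of a homotopy equivalence of pairs $(W_u,\partial W_u)\to(W,\partial W)$, and $W_u$ is unique up to orientation-preserving diffeomorphism.

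\begin{defn}[\cite{Br71}]\label{def:d}
The boundary map $d\colon\cN_n\to\Theta_{2n+1}$ is given by $d(u)=[\partial W_u]$.
\end{defn}

\begin{lem}\label{lem:F}
Put $Z_n\coloneqq\{d(u):u\in\cN_n,\ s_n(u)=0\}$. Then $\cF_{2n+1}=Z_n\cup(-Z_n)$.
\end{lem}
\begin{proof}
If $s_n(u)=0$, realize $u$ by a homotopy equivalence $h\colon X\to\CP^n$. Then $W_u$ is the disc bundle of $h^*H$, so $\partial W_u$ is a principal circle bundle over $X$.

Conversely, suppose that the circle acts freely on $\Sigma^{2n+1}$, with orbit space $X$. By the Gysin sequence, the classifying map of $\Sigma\to X$ compresses to a homotopy equivalence $X\to\CP^n$. Its normal invariant $u$ satisfies $s_n(u)=0$ and $d(u)=\pm[\Sigma]$.
\end{proof}

\begin{prop}[Brumfiel]\label{prop:d}
Let $u\in\cN_n$.
\begin{enumerate}
\item The image of $d(u)$ in $\pi_{2n+1}(G/O)$ is $\pm u\circ\gamma$, with a sign independent of $u$.
\item If $u$ extends to $\bar u\in\cN_{n+1}$, then $d(u)=-s_{n+1}(\bar u)\,g$.
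\item If $\zeta\in P_n$, then $d(u+\zeta)=d(u)+d(\zeta)$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the abelian group of homotopy classes of maps of pairs
\[
w\colon(\CP^{n+1},\CP^n)\to(G/PL,G/O).
\]
Restriction to the characteristic map of the top cell gives a homomorphism
\[
w\mapsto o(w)\in\pi_{2n+2}(G/PL,G/O)\cong\pi_{2n+1}(PL/O)\cong\Theta_{2n+1}.
\]
Since $\pi_{2n+1}(G/PL)=0$, every $u\in\cN_n$ is the restriction of some $w$. We claim that
\begin{equation}\label{eq:d}
d(u)=o(w)-s_{n+1}(w)\,g .
\end{equation}

Two choices of $w$ differ on the top cell by an element $e\in\pi_{2n+2}(G/PL)=L_{2n+2}$. This changes $o(w)$ by $eg$ and $s_{n+1}(w)$ by $e$, so the right-hand side of \eqref{eq:d} does not depend on the choice. Take for $w$ the normal invariant of the PL homotopy equivalence $W_u\cup\operatorname{cone}(\partial W_u)\to\CP^{n+1}$. Then $s_{n+1}(w)=0$, and $o(w)$ is the obstruction to extending the smooth structure over the cone point, namely $[\partial W_u]$. This last equality holds up to a universal sign, which we absorb into the identification of $\pi_{2n+1}(PL/O)$ with $\Theta_{2n+1}$. So \eqref{eq:d} holds.

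Statement (1) follows because $o(w)$ maps to $\pm u\circ\gamma$ and $g$ maps to zero. For (2), take $w=\bar u$, so that $o(w)=0$.

For (3), choose $w$ extending $u$, and choose $w'$ extending $\zeta$ with $s_{n+1}(w')=0$. By \eqref{eq:d} it suffices to show that $s_{n+1}(w+w')=s_{n+1}(w)$. If $n+1$ is odd, this holds because $s_{n+1}$ is a homomorphism. If $n+1$ is even, then $\ell(w')$ restricts to $1$ on $\CP^n$, and its top component vanishes by \eqref{eq:sign}. Hence $\ell(w+w')=\ell(w)$, and we apply \eqref{eq:sign} again.
\end{proof}

\section{Splitting the Normal Invariants}\label{sec:split}
\begin{lem}\label{lem:gen}
For every prime $p$, the $\bZ_{(p)}$-module $(\cN_n)_{(p)}$ is generated by its torsion together with the classes $u(H^{\otimes m})$, $m\ge1$. Consequently, the restriction map $\cN_{n'}\to\cN_n/P_n$ is surjective for all $n'\ge n$.
\end{lem}
\begin{proof}
The kernel of $\cN_n\to\widetilde{KO}(\CP^n)$ is torsion. Since $\psi^qH^{\otimes m}=H^{\otimes qm}$, the images of the $u(H^{\otimes m})$ generate $(\psi^q-1)\widetilde{KO}(\CP^n)_{(p)}$, which is the whole $p$-local image. This proves the first claim. The classes $u(H^{\otimes m})$ extend over every $\CP^{n'}$, so the restriction map is surjective at each prime.
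\end{proof}

\begin{defn}
Let $\cA_n\subset\cN_n$ be the subgroup of classes whose $2$-localization lies in the $\bZ_{(2)}$-span of the classes $u(H^{\otimes m})$.
\end{defn}

By Lemma \ref{lem:gen}, the subgroup $\cA_n$ has $2$-power index and $\cN_n=\cA_n+P_n$. Restriction carries $\cA_{n+1}$ into $\cA_n$. Using the second claim of the lemma, we can write every $u\in\cN_n$ in the form
\begin{equation}\label{eq:split}
u=\alpha|_{\CP^n}+\zeta,\qquad\alpha\in\cA_{n+1},\quad\zeta\in P_n .
\end{equation}

We next put the signature obstruction in a usable form. Let $z=\tanh^2x$, and write $\ell(u)=\sum_j\ell_jz^j$. For $u\in\cN_n$ and $2k\le n$, set $S_k(u)\coloneqq s_{2k}(u|_{\CP^{2k}})$. The coefficient in \eqref{eq:sign} is the residue of $\ell(u)\,dx/\tanh^{2k+1}x$. Taking $\tanh x$ as the variable, we obtain
\begin{equation}\label{eq:S}
8S_k(u)=[z^k]\frac{\ell(u)-1}{1-z}=\ell_1+\dots+\ell_k .
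\end{equation}
All the $S_j(u)$ are integers, so $\ell_j\in8\bZ$ for $1\le j\le n/2$. In particular, for $n\ge2$,
\[
a(u)\coloneqq S_1(u)=\ell_1/8
\]
defines a homomorphism $\cN_n\to\bZ$. It is a multiple of the first Pontryagin class. At $p=2$, formula \eqref{eq:ell} gives $a(u(H^{\otimes m}))=-m^2/3$.

\begin{prop}\label{prop:arf}
If $n\ge3$ is odd and $\alpha\in\cA_n$, then $s_n(\alpha)\equiv a(\alpha)\bmod2$.
\end{prop}
\begin{proof}
Both sides are homomorphisms that extend to the $2$-localization. It is therefore enough to prove that $s_n(u(H^{\otimes m}))\equiv m\bmod2$. The class $u(H^{\otimes m})$ is pulled back from $u(H)$ along a self-map of $\CP^n$ with $x\mapsto mx$. Modulo $2$, this map acts on $H^{4i-2}$ as multiplication by $m$. By \eqref{eq:kervaire}, it remains to show that $s_n(u(H))=1$.

This is the computation of the Kervaire invariant of a cubic hypersurface, due to Wood \cite{Wood} and Morita \cite{Morita}. We include an argument in the form we need. Let $\sigma$ be the section of $H^{\otimes3}$ given by the sum of the cubes of the coordinates. The class $u(H)$ is represented by the normal map
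\[
Y=\{h\in H:h^3=\sigma\}\to\CP^n,
\]
whose source is a smooth cubic in $\CP^{n+1}$. The surgery kernel is $K=H_n(Y;\bF_2)$. Its dimension is $2r$, where $r=(2^{n+1}-1)/3$ is odd.

Multiplication by a cube root of unity on $H$ restricts to a deck transformation $\tau$ of $Y$. As a bundle automorphism of $H$, this multiplication is homotopic to the identity. Hence $\tau$ preserves the normal structure up to homotopy, and so it preserves the quadratic form on $K$. Its invariants in $K$ are $H_n(Y/\tau;\bF_2)=H_n(\CP^n;\bF_2)=0$. The number of zeros of the quadratic form is therefore congruent to $1$ modulo $3$. This number equals $2^{2r-1}+(-1)^{c}\,2^{r-1}$, where $c$ is the Arf invariant. It follows that $c\equiv r\equiv1\bmod2$.
\end{proof}

\section{The Signature Obstruction at $2$}\label{sec:two}
Here $p=2$ and $q=3$. We use the coordinate
\[
y\coloneqq4\sinh^2x=\frac{4z}{1-z}.
\]
For a series $f=\sum_ic_iy^i$, define
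\[
\lambda_k(f)\coloneqq\sum_{i=1}^k\frac{c_i}2\,4^{i-1}\binom ki .
\]
Since $[z^k]\,y^i/(1-z)=4^i\binom ki$, formula \eqref{eq:S} says that $S_k(u)=\lambda_k(\ell(u))$. In particular, $a(u)=c_1/2$ for $f=\ell(u)$.

\begin{lem}\label{lem:dominant}
Let $r\ge0$. If $c_i\in2^{r+1}\bZ_{(2)}$ for all $i\ge1$, then $\lambda_k(f)\equiv kc_1/2\bmod2^{\,r+v(k)+1}$.
\end{lem}
\begin{proof}
We have $\binom ki=\frac ki\binom{k-1}{i-1}$. So for $i\ge2$, the $i$-th term of $\lambda_k(f)$ has valuation at least $r+(2i-2)+v(k)-v(i)$. This is at least $r+v(k)+1$.
\end{proof}

\begin{prop}\label{prop:two}
Let $k\ge1$.
\begin{enumerate}
\item For $n\ge2k$ and $u\in\cN_n$, we have $S_k(u)\equiv k\,a(u)\bmod2^{v(k)+1}$.
\item For every $e>v(k)$, the numbers $S_k(\epsilon\,u(H))$, $\epsilon\in\bZ$, represent all multiples of $2^{v(k)}$ modulo $2^e$.
\end{enumerate}
\end{prop}
\begin{proof}
The series $y_m\coloneqq4\sinh^2mx$ is a polynomial in $y\bZ[y]$. By \eqref{eq:ell} and the triple angle formulas,
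\[
\phi_m\coloneqq\ell(u(H^{\otimes m}))=\frac{3+y_m}{3(1+y_m)}=1-\frac23\cdot\frac{y_m}{1+y_m}.
\]
This lies in the group $1+2y\bZ_{(2)}[[y]]$, which is closed under $\bZ_{(2)}$-powers by the binomial series. By Lemma \ref{lem:gen}, each $\ell(u)$ is a product of $\bZ_{(2)}$-powers of the $\phi_m$. Lemma \ref{lem:dominant} with $r=0$ now gives (1).

For (2), let $\epsilon\ne\epsilon'$ be integers, and put $r=v(\epsilon-\epsilon')$. Repeated squaring shows that $\phi_1^{\epsilon-\epsilon'}\in1+2^{r+1}y\bZ_{(2)}[[y]]$. So all coefficients of $\phi_1^\epsilon-\phi_1^{\epsilon'}$ are divisible by $2^{r+1}$, and its linear coefficient is $-\frac23(\epsilon-\epsilon')$. By Lemma \ref{lem:dominant},
\[
v\bigl(S_k(\epsilon\,u(H))-S_k(\epsilon'u(H))\bigr)=v(k)+v(\epsilon-\epsilon').
\]
Hence $\epsilon\mapsto2^{-v(k)}S_k(\epsilon\,u(H))$ induces an injective self-map of $\bZ/2^{e-v(k)}$, which must be surjective.
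\end{proof}

\begin{rem}
If $u$ is the normal invariant of a homotopy equivalence to $\CP^{2k}$, then $S_k(u)=0$, and part (1) shows that $a(u)$ is even. This is the theorem of Kitada--Nagura \cite{KN}.
\end{rem}

\section{The Signature Obstruction at Odd Primes}\label{sec:odd}
\begin{prop}\label{prop:odd}
Let $k\ge3$, let $p$ be an odd prime, and let $e\ge1$. Then $S_k\colon\cN_{2k}\to\bZ/p^e$ is surjective.
\end{prop}
\begin{proof}
For $1\le j\le k$, choose a class in $\pi_{4j}(G/O)$ with surgery obstruction $b_j$, and pull it back along the collapse map $\CP^{2j}\to S^{4j}$. By Lemma \ref{lem:gen}, the result extends over $\CP^{2k}$ after adding a torsion class. We obtain $w_j\in\cN_{2k}$ with
\[
\ell(w_j)=1+8z^jh_j(z),\qquad h_j\in\bZ[z],\quad h_j(0)=b_j .
\]

By Lemma \ref{lem:bernoulli}, there is a $j$ with $k/2<j\le k$ and $p\nmid b_j$. Since $2j>k$, for all integers $r$ and $s$ we have
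\[
\ell(sw_1+rw_j)\equiv\ell(w_1)^s\,(1+8rz^jh_j)\bmod z^{k+1}.
\]
By \eqref{eq:S}, this gives
\[
S_k(sw_1+rw_j)=S_k(sw_1)+r\,c(s),\qquad c(s)\coloneqq[z^{k-j}]\,\frac{\ell(w_1)^s\,h_j}{1-z}.
\]
Expanding $\ell(w_1)^s=(1+8zh_1)^s$, we find
\[
c(s)=\sum_{i=0}^{k-j}\binom si\,[z^{k-j}]\,\frac{(8zh_1)^i\,h_j}{1-z}.
\]
The $(k-j)$-th finite difference of $c$ is the coefficient of $\binom s{k-j}$, which is $16^{k-j}b_j$. This is prime to $p$, so $c(s)$ is prime to $p$ for some integer $s$. For that $s$, the value $S_k(sw_1+rw_j)$ runs through all of $\bZ/p^e$ as $r$ varies.
\end{proof}

Although $S_k$ is not additive, the results at the different primes can be combined.

\begin{prop}\label{prop:values}
Let $k\ge3$. Then
\[
\bigl\{(S_k(\alpha),a(\alpha)):\alpha\in\cA_{2k}\bigr\}=\bigl\{(2^{v(k)}m,\,m):m\in\bZ\bigr\}\qquad\text{in }\bZ/b_k\times\bZ/2 .
\]
\end{prop}
\begin{proof}
By \eqref{eq:bP}, the number $b_k$ is divisible by $2^{2k-2}$, and hence by $2^{v(k)+1}$. Proposition \ref{prop:two}(1) shows that the left side is contained in the right side. It also shows that the second coordinate is determined by the first. So it suffices to realize every multiple of $2^{v(k)}$ in $\bZ/b_k$ as a value of $S_k$ on $\cA_{2k}$.

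For $M\ge1$, let $U_M$ be the set $z(\bZ/M)[z]/(z^{k+1})$ with the group law $f*f'=f+f'+8ff'$. This is an abelian group of order $M^k$. The assignment $\alpha\mapsto(\ell(\alpha)-1)/8$ is a homomorphism $\cA_{2k}\to U_M$. By \eqref{eq:S}, the residue $S_k(\alpha)\bmod M$ is the sum of the coefficients of the image of $\alpha$.

If $b_k=\prod p^{e_p}$, then $U_{b_k}=\prod U_{p^{e_p}}$ is the decomposition into Sylow subgroups. The image of $\cA_{2k}$ is a subgroup, so it is the product of its projections. Therefore the set of values of $S_k$ modulo $b_k$ is the product of the sets of values modulo the $p^{e_p}$.

For odd $p$, the groups $\cA_{2k}$ and $\cN_{2k}$ have the same image in $U_{p^{e_p}}$, so every value occurs by Proposition \ref{prop:odd}. For $p=2$, the image of $\cA_{2k}$ equals that of its $2$-localization, which contains the multiples of $u(H)$. Every multiple of $2^{v(k)}$ then occurs by Proposition \ref{prop:two}(2).
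\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:d}(3), the restriction of $d$ to $P_n$ is a homomorphism. So the sets displayed in the theorem are subgroups. By Lemma \ref{lem:F}, it suffices to identify them with $Z_n$.

Write $u\in\cN_n$ as $\alpha|_{\CP^n}+\zeta$, as in \eqref{eq:split}. Parts (2) and (3) of Proposition \ref{prop:d} give
\begin{equation}\label{eq:final}
d(u)=d(\zeta)-s_{n+1}(\alpha)\,g .
\end{equation}

Suppose that $n=2k$. Since $\ell(\zeta)=1$, we have $s_n(u)=S_k(\alpha)$. If this vanishes, then $a(\alpha)$ is even by Proposition \ref{prop:two}(1). Proposition \ref{prop:arf} then gives $s_{n+1}(\alpha)=0$, so $d(u)=d(\zeta)$. Conversely, every $\zeta\in P_n$ satisfies $s_n(\zeta)=0$. Thus $Z_n=d(P_n)$.

Suppose that $n=2k-1$, so that $k\ge3$. Now $s_n$ is a homomorphism, and Proposition \ref{prop:arf} gives $s_n(u)=a(\alpha)+\kappa(\zeta)$ in $\bZ/2$. By \eqref{eq:final},
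\[
Z_n=\bigl\{d(\zeta)-S_k(\alpha)\,g\ :\ \zeta\in P_n,\ \alpha\in\cA_{2k},\ a(\alpha)\equiv\kappa(\zeta)\bmod2\bigr\}.
\]
The element $g=\pm\Sigma_M$ has order $b_k$. Proposition \ref{prop:values} therefore identifies this set with the one in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
By Theorem \ref{thm:main}, the subgroups $\cF_{2n+1}$ and $d(P_n)$ have the same image in $\Theta_{2n+1}/bP_{2n+2}$. Proposition \ref{prop:d}(1) identifies this image with that of $t$. This proves (1).

For (2), necessity follows from (1). For sufficiency, note that $\cF_{2n+1}$ contains every element of odd order in $bP_{2n+2}$. Indeed, for even $n$ there is no such nonzero element, and for odd $n$ we may take $\zeta=0$ in Theorem \ref{thm:main}(2). Let $\Sigma$ have odd order and have its class in the image of $t$. By (1), there is $\Sigma'\in\cF_{2n+1}$ with $\Sigma-\Sigma'\in bP_{2n+2}$. Choose an integer $e$ that acts as the identity on the odd part of $\Theta_{2n+1}$ and as zero on the $2$-primary part. Then
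\[
\Sigma=e\Sigma=e\Sigma'+e(\Sigma-\Sigma'),
\]
and both summands lie in the subgroup $\cF_{2n+1}$.

For (3), write $[\Sigma]=d(\zeta)$ with $\zeta\in P_n$. As $s_n(\zeta)=0$, the class $\zeta$ is the normal invariant of a homotopy equivalence $X\to\CP^n$. This equivalence is tangential because $\zeta$ comes from $SG$. The Hopf bundle over $X$ has total space $\Sigma$.
\end{proof}

Since $\cF_{2n+1}$ is a subgroup, all cosets of $bP_{2n+2}$ that meet it do so in equally many elements. This applies, for example, to the cosets produced in \cite{BQ,BB}. The number is governed by $\kappa$ alone.

\begin{cor}
Let $n\ge4$, and suppose that a class in $\coker J_{2n+1}$ lies in the image of $t$. The number $r$ of its representatives in $\Theta_{2n+1}$ that admit a free circle action is as follows.
\begin{enumerate}
\item If $n$ is even, then $r=1$ when $\kappa$ vanishes on $P_{n+1}$, and $r=|bP_{2n+2}|$ otherwise.
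\item If $n=2k-1$, then $r=b_k/2^{v(k)+1}$ when $\kappa$ vanishes on the image of $P_{n+1}\to P_n$, and $r=b_k/2^{v(k)}$ otherwise.
\end{enumerate}
\end{cor}
\begin{proof}
We have $r=|\cF_{2n+1}\cap bP_{2n+2}|$. By Proposition \ref{prop:d}(1), $d(u)$ lies in $bP_{2n+2}$ exactly when $u$ extends over $\CP^{n+1}$. Write an extension as $\alpha+\bar\zeta$, with $\alpha\in\cA_{n+1}$ and $\bar\zeta\in P_{n+1}$. Then $d(u)=-s_{n+1}(\alpha+\bar\zeta)\,g$.

Let $n$ be even and $s_n(u)=0$. As in the proof of Theorem \ref{thm:main}, $s_{n+1}(\alpha)=0$, so $d(u)=\kappa(\bar\zeta)\,g$. Every $\bar\zeta$ can occur, with $\alpha=0$. This gives (1).

Let $n$ be odd. Then $d(u)=-S_k(\alpha)\,g$, and the condition $s_n(u)=0$ reads $a(\alpha)\equiv\kappa(\bar\zeta|_{\CP^n})\bmod2$. Proposition \ref{prop:values} now gives (2).
\end{proof}

\appendix
\section{A lemma on Bernoulli numbers}\label{app}
\begin{lem}\label{lem:bernoulli}
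Let $k\ge3$, and let $p$ be an odd prime. There is an integer $j$ with $k/2<j\le k$ and $p\nmid b_j$.
\end{lem}
\begin{proof}
Every $j$ in this range is at least $2$, so \eqref{eq:bP} applies.

Suppose first that $p\le2k+1$. Let $j$ be the largest multiple of $(p-1)/2$ that is at most $k$. Then $j>k/2$. By the von Staudt--Clausen theorem, $p$ divides the denominator of $B_{2j}$, so it does not divide the numerator of $B_{2j}/4j$. Also $2(2^{2j-1}-1)\equiv-1\bmod p$. Hence $p\nmid b_j$.

Now let $p\ge2k+3$, and assume that $p$ divides $b_j$ for all $j$ with $k/2<j\le k$. The series
\[
\frac x{\sinh x}=\sum_{j\ge0}\frac{(2-2^{2j})B_{2j}}{(2j)!}\,x^{2j}
\]
has $p$-integral coefficients through degree $2k$. By assumption, the coefficients of $x^{2j}$ with $k/2<j\le k$ vanish modulo $p$. So there is a nonzero even polynomial $R\in\bF_p[x]$, of degree $D\le k$ and with leading coefficient $c$, such that
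\[
R(x)\sinh x\equiv x\bmod x^{2k+3}.
\]
The truncation of $\sinh x$ used here is $p$-integral because $p>2k+1$. Differentiating twice, we get
\begin{equation}\label{eq:pade1}
(R+R'')\sinh x+2R'\cosh x\equiv0\bmod x^{2k+1}.
\end{equation}

We compare this with the classical Pad\'e approximants of $\tanh x$. Let $Q_m$ and $N_m$ be the even and odd parts of the reverse Bessel polynomial
\[
\sum_{i=0}^m\frac{(m+i)!}{(m-i)!\,i!\,2^i}\,x^{m-i}=x^m+\frac{m(m+1)}2\,x^{m-1}+\cdots\ \in\bZ[x].
\]
The quotients $N_m/Q_m$ are the convergents of Lambert's continued fraction, and
\begin{equation}\label{eq:pade2}
Q_m\sinh x-N_m\cosh x\equiv0\bmod x^{2m+1};
\end{equation}
see \cite{Grosswald}. For $m\le k$, eliminate $\sinh x$ from \eqref{eq:pade1} and \eqref{eq:pade2}. Since $\cosh x$ is a unit, the polynomial
\[
T_m\coloneqq(R+R'')N_m+2R'Q_m\in\bF_p[x]
\]
is divisible by $x^{2m+1}$.

If $D<k$, take $m=D+1$, which is odd. Then $N_m$ is monic of degree $m$, and $Q_m$ has degree at most $m-1$. So $T_m$ has degree exactly $2m-1$, with leading coefficient $c$. This is a contradiction.

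If $D=k$, then $k$ is even, and we take $m=k$. The polynomial $T_k$ has degree at most $2k-1$, so it is zero. Its coefficient of $x^{2k-1}$ is
\[
c\Bigl(\frac{k(k+1)}2+2k\Bigr)=\frac{c\,k(k+5)}2 .
\]
Hence $p$ divides $k+5$. Since $p\ge2k+3$, this forces $k\le2$, which is again a contradiction.
\end{proof}

\begin{rem}
For $k=2$ the last step allows $p=7$, and indeed $b_2=28$. This exception is what permits $\cF_7$ to fail to be a subgroup.
\end{rem}

\end{document}
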